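# Exact Conditions for Reversible Current-Assisted Magnetization Switching in Dipole-Coupled Nanopillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when current-driven switching of an in-plane nanomagnet is reversible, within the weakly damped macrospin model. Let $h$ be the applied field minus the dipolar field, and $D$ the hard-axis anisotropy field, both in units of the easy-axis anisotropy field. We prove that there is a single stable state at every current if and only if $1\le|h|\le(D^2-8D-8)/[4(D+2)]$. Such fields exist exactly when $D\ge6+2\sqrt{13}$. For these $D$ and $|h|<1$, the activation barrier at equal dwell times decreases strictly with $|h|$ and lies between one and three times the smaller zero-current barrier. The sequence of reversible, hysteretic and reversible switching therefore sets in at a sharp coupling threshold. Zero-temperature hysteresis returns at high field.

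---

A spin-polarized current can switch a nanopillar between its parallel (P) and antiparallel (AP) states, either hysteretically [1] or reversibly with telegraph noise [2]. Memories need the first behavior, while field sensors need the second. Urazhdin, Kurt, Pratt and Bass [3] found that with antiferromagnetic dipolar coupling the switching goes from reversible to hysteretic and back as the field $H$ increases. They explained this qualitatively by current-assisted thermal activation, without a criterion for the required coupling or for the extent of each regime.

Later theory derived effective barriers from the Slonczewski torque [4–6] and obtained stability diagrams from integrals over precession orbits [7], analytically in the limit of infinite hard-axis anisotropy [8]. Closest to our work, Newhall and Vanden-Eijnden [9] reduced the dynamics to diffusion on a graph. They evaluated its coefficients asymptotically near the energy minima and saddle, and numerically in between. Taniguchi *et al.* [10] obtained barriers as energy integrals. Pinna, Kent and Stein [11] compared the critical currents at the bottom and top of a well in zero field, and showed by example that additional stable states can lie between them. In this Letter we control the orbit integrals at all energies. This gives necessary and sufficient conditions for reversibility at finite anisotropy and, to our knowledge, the first proof of a unique coupling threshold.

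Our free layer is a macrospin $\mathbf m=(x,y,z)$ with easy axis $x$ and hard axis $z$. The thick layer is rigid and points along $+x$, parallel to the applied field, and the torque efficiency is independent of angle. Let $H_K$ be the easy-axis anisotropy field, $DH_K>0$ the hard-axis field and $H_d$ the dipolar field. In units of $M_sH_KV$, with $M_s$ the magnetization and $V$ the volume, the energy is

$$E=-\tfrac12x^2+\tfrac12Dz^2-hx,\qquad h=\frac{|H|-H_d}{H_K}.\tag{1}$$

The dynamics is

$$d\mathbf m=(\mathbf m\times\nabla E-\alpha\nabla\Phi)\,dt+\sqrt{2\alpha\theta}\,d\mathbf w,\qquad \Phi=E+jx.\tag{2}$$

Here $\nabla$ and the Brownian motion $\mathbf w$ act on the unit sphere, $\alpha$ is the damping, and $\theta=k_BT/M_sH_KV$. The scaled current $j$ favors AP when positive. A rotation by $\pi$ about $z$ exchanges P with AP and reverses $(h,j)$.

We take $\alpha\to0$ first and then consider low temperature. For an undamped orbit of period $\mathcal T$, define

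$$N=\oint|\nabla E|^2dt,\qquad S=-\oint\nabla x\cdot\nabla E\,dt,\qquad Q=N-jS.$$

The orbits form a graph. For $|h|<1$ it has a P branch, an AP branch and two upper branches of out-of-plane precession, joined at the separatrix. One well disappears at $|h|=1$, and the upper branches disappear at $|h|=1+D$. The two upper branches are related by symmetry and have the same resistance, so we count them as one.

We use the established averaging result [9,12]. On the time scale $1/\alpha$, the orbit diffuses on this graph with generator $\mathcal T^{-1}[\theta\,\partial_E(N\partial_E)-Q\,\partial_E]$. The diffusion obeys detailed balance with density proportional to $\mathcal Te^{-W/\theta}$, where $W$ is continuous and

$$dW/dE=Q/N.\tag{3}$$

The stable states, static or precessing, are the local minima of $W$. As $\theta\to0$, a dwell time $\tau$ satisfies $\theta\ln\tau\to\Delta$, the corresponding barrier of $W$. All results below concern this averaged model.

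We begin with the results for a given net field $h$, which apply directly to uncoupled pillars. Define

$$h_2=\frac{D^2-8D-8}{4(D+2)},\qquad D_*=6+2\sqrt{13}\approx13.2,\tag{4}$$

so that $h_2\ge1$ exactly when $D\ge D_*$.

**Theorem 1.** *There is exactly one stable state at every current if and only if $1\le|h|\le h_2$. In particular, for $D<D_*$ every field has a range of currents with two stable states.*

For $|h|<1$, let $\Delta_P$ and $\Delta_{AP}$ be the heights of $W$ at the separatrix above its minima on the P and AP branches.

**Theorem 2.** *Let $D\ge D_*$ and $|h|<1$. There is a unique current $j_b$ at which $\Delta_P=\Delta_{AP}$. The common value $B(h)$ equals $\max_j\min(\Delta_P,\Delta_{AP})$, and the upper branches hold no stable state at $j_b$. The function $B$ is even, continuous and strictly decreasing in $|h|$, with $B(0)=1/2$ and*

$$\tfrac12(1-|h|)^2\le B(h)<\tfrac32(1-|h|)^2,\qquad \lim_{|h|\to1}\frac{B(h)}{(1-|h|)^2}=\frac32.\tag{5}$$

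We now turn to coupled pillars with $D\ge D_*$. To exponential accuracy, a state survives a measurement of duration $t$ if its barrier exceeds $\lambda=\theta\ln(t/\tau_0)$, where $\tau_0$ is an attempt time. The P–AP switching is thus hysteretic if $B>\lambda$. If $B<\lambda$ it is reversible, with telegraph noise near $j_b$. For $0<\lambda<1/2$, Theorem 2 gives a unique $h_*>0$ with $B(h_*)=\lambda$, and

$$1-\sqrt{2\lambda}\le h_*<1-\sqrt{2\lambda/3}.\tag{6}$$

The upper bound gives the exact leading behavior of $1-h_*$ as $\lambda\to0$. Throughout $|h|\le h_2$, the hysteretic fields are exactly those with

$$\big||H|-H_d\big|<h_*H_K.$$

For $H_d\le h_2H_K$, *the sequence of Ref. [3] therefore occurs if and only if $H_d>h_*H_K$.* The two telegraph ranges reported there, 57–128 Oe and 854–968 Oe, are nearly mirror images about 0.5 kOe, as the evenness of $B$ suggests. Theorem 1 adds a further change at $|H|=H_d+h_2H_K$, beyond which zero-temperature hysteresis reappears. For $D=20$, for example, $h_2\approx2.6$.

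To derive these results, we set

$$u=x+h,\quad \varepsilon=h^2-2E=u^2-Dz^2,\quad k=1+D,\quad q=k-h^2,\quad p=1+h.$$

A prime denotes $\partial/\partial\varepsilon$, and a bar denotes a time average over an orbit. The undamped motion is $\dot{\mathbf m}=(Dyz,\,-z(u+Dx),\,uy)$. On an orbit,

$$Dz^2=u^2-\varepsilon,\qquad Dy^2=k[\rho^2-(u-u_0)^2],\tag{7}$$

where $u_0=hD/k$ and $k^2\rho^2=Dq+k\varepsilon$. Hence $dt\propto du/\sqrt{(u^2-\varepsilon)[\rho^2-(u-u_0)^2]}$.

The P branch is $\varepsilon_s<\varepsilon\le p^2$, with $\varepsilon_s=0$ for $|h|\le1$ and $\varepsilon_s=(h-1)^2$ for $h>1$. The upper branch is $\varepsilon_t\le\varepsilon<\varepsilon_s$, with $\varepsilon_t=-Dq/k$. Direct substitution gives

$$Q=\oint\{qu^2+2h\varepsilon u-\varepsilon(D+\varepsilon)-j[u(1+hx)-\varepsilon x]\}\,dt,\tag{8}$$

$$\begin{aligned}\nabla^2\Phi&=3x^2-1+D(1-3z^2)+2(h-j)x\\&=D-1-3h^2+3\varepsilon-2(j+2h)x.\end{aligned}\tag{9}$$

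Because arc length is $|\nabla E|\,dt$, the integral $Q$ is the flux of $\nabla\Phi$ through the orbit. It equals $\iint\nabla^2\Phi\,dA$ over the enclosed part of a well, and minus this integral over the enclosed upper cap. Thus $Q$ vanishes at $\varepsilon=p^2$ and at $\varepsilon=\varepsilon_t$. Since $dA=dt\,|d\varepsilon|/2$, on every branch

$$Q'=\mathcal Tf,\qquad f=(j+2h)\bar x-\tfrac12(D-1-3h^2+3\varepsilon).\tag{10}$$

The integral of $\nabla^2\Phi$ over the sphere is zero, so at the separatrix

$$2Q_{\rm up}=Q_P+Q_{AP},\tag{11}$$

with $Q_{AP}$ absent for $h\ge1$.

The integrand of $S$ can be written as $uy^2+z^2(u+Dx)$, while $d(yz)/dt=uy^2-z^2(u+Dx)$. Therefore $S=2\oint uy^2dt$, which is positive on the P branch. There we define $J(\varepsilon,h)=N/S$, the current that sustains the orbit, and denote its value at the separatrix by $J_s$. At P, Eq. (10) gives $f=j-j_c$, where $j_c=p+D/2$ is the usual instability current, so $J\to j_c$. For $|h|\le1$ we have $1+hx-u=(1-h)(1-x)\ge0$. Equation (8) at $\varepsilon=0$ then gives

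$$J_s\le q,\qquad\text{with }J_s=D\text{ at }h=1.\tag{12}$$

The main step is to show that the behavior of $J$ near P determines its monotonicity over the whole well.

**Lemma 1.** *If $-1<h\le h_2$, then $J'<0$ in the interior of the P branch. If $h>\max(-1,h_2)$, then $J<j_c$ on orbits close to P.*

*Proof.* On this branch $u$ oscillates between $b=\sqrt\varepsilon$ and $a=u_0+\rho$, and $|b-h|<1$ in the interior. Write $u=\frac12(a+b)+\frac12(a-b)\cos\psi$. Then

$$dt\propto\frac{d\psi}{\sqrt{(1+\kappa_1\cos\psi)(1+\kappa_2\cos\psi)}},\qquad \kappa_1=\frac{a-b}{a+3b},\quad\kappa_2=\frac{1-s}{3+s},$$

where $s=(b-u_0)/\rho$. Thus

$$\bar u=\tfrac12(a+b)-\tfrac12(a-b)\mu,\qquad \mu=-\overline{\cos\psi}.\tag{13}$$

The function $\mu$ vanishes at $\kappa_1=\kappa_2=0$. It increases with each $\kappa_i$, because $2\,\partial\mu/\partial\kappa_i$ is the covariance of $\cos\psi$ with the increasing function $\cos\psi/(1+\kappa_i\cos\psi)$.

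Suppose $-1<h\le h_2$, which implies $D>4$ and $h<D/4$. We have $a'=1/(2k\rho)$, $b'=1/(2b)$ and $k^2\rho^2-b^2=D(q+\varepsilon)$. The last quantity is positive: $q>0$ for $|h|\le1$, and $q+\varepsilon\ge D+2-2h$ for $h>1$. So $a-b$ and $\kappa_1$ decrease with $\varepsilon$. So does $\kappa_2$, since

$$\frac{ds}{db}=\frac{D\,[k+h(b-h)]}{k^2\rho^3}>0.$$

The product $(a-b)\mu$ in Eq. (13) therefore decreases with $\varepsilon$. At P we have $b=p$ and $k\rho=p+D$, so for $\varepsilon<p^2$

$$\bar x'\ge\frac14\Big(\frac1b+\frac1{k\rho}\Big)>\frac14\Big(\frac1p+\frac1{p+D}\Big).\tag{14}$$

For every $h>-1$, the product $(a-b)\mu$ vanishes quadratically at P, so the last expression in Eq. (14) is the value of $\bar x'$ there. This endpoint value agrees with the local expansion in Ref. [9]. Inserting it into $f'=(j+2h)\bar x'-3/2$ gives

$$f'(p^2)\big|_{j=j_c}=\frac{(D+2)(h_2-h)}{2p(p+D)}.\tag{15}$$

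For $h\le h_2$ we have $j_c+2h>0$, so Eqs. (14) and (15) make $f$ strictly increasing whenever $j\ge j_c$. Now use $Q=-\int_\varepsilon^{p^2}\mathcal Tf\,d\varepsilon$. At $j=j_c$ we have $f<0$, so $Q>0$ and $J>j_c$. For $j>j_c$, an interior zero of $Q$ can occur only where $f<0$. At $j=J(\varepsilon)$ this means $SJ'=Q'<0$.

For $h>h_2$, Eq. (15) is negative. Then at $j=j_c$ we have $f>0$ and $Q<0$ near P, so $J<j_c$ there. ∎

The sign of Eq. (15) is the usual local test for soft or hard onset of precession [13]. What makes it a global criterion is the inequality (14). We next need corresponding control of the out-of-plane orbits.

**Lemma 2.** *On the upper branch, for $0\le h<k$:*

*(a) $\bar x\le0$ and $S\ge0$.*

*(b) If $h\ge1$, then $\bar x'\le0$.*

*(c) If $h<1$, $D\ge D_*$ and $j\le J_s$, then $Q>0$ in the interior.*

*Proof.* (a) Write $u=u_0+\rho\cos\psi$, so that $dt\propto w\,d\psi$ with $w=(u^2-\varepsilon)^{-1/2}$. Since $u_0\ge0$, the weight at $u_0-v$ is at least that at $u_0+v$ for $v\ge0$. Hence $\overline{\cos\psi}\le0$ and $\bar x\le u_0-h\le0$. Equation (10) gives $S'=-\mathcal T\bar x\ge0$, and $S(\varepsilon_t)=0$.

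(b) Differentiating at fixed $\psi$ gives

$$\bar x'=\rho'\,\overline{\cos\psi}+\frac{D}{2k^2\rho^2}\,\mathrm{Cov}\big(u,g(u)\big),\qquad g(u)=\frac{hu+q}{u^2-\varepsilon}.$$

The first term is nonpositive, so it suffices that $g$ be nonincreasing. The numerator of $-dg/du$ is $hu^2+2qu+h\varepsilon$. Using $\varepsilon\ge u^2-D(1-x^2)$, it is at least

$$h(D+2)(1+x^2)+2(k+h^2)x.$$

This is nonnegative because $h(D+2)-(k+h^2)=(h-1)(k-h)\ge0$.

(c) By (a), it suffices to take $j=J_s$. At $\varepsilon=0$ we then have $Q_P=0$ and $Q_{AP}>0$, so $Q_{\rm up}>0$ by Eq. (11). For $-1\le\varepsilon<0$, Eq. (10) gives $f\le-(D-7)/2<0$, so $Q>0$ there.

For $\varepsilon_t<\varepsilon\le-1$, combine Eqs. (8) and (10) to obtain

$$\varepsilon^2(Q/\varepsilon)'=\oint\big\{\tfrac12\varepsilon(q-\varepsilon)+u[j(1+hx)-qu]\big\}\,dt.$$

The first term in braces is less than $-q/2$. The second is nonpositive for $u\le0$. For $u>0$, Eq. (12) bounds it by

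$$q(1-h)u(1-x)\le q(1-h)p^2/4\le q/2.$$

So $Q/\varepsilon$ decreases from zero at $\varepsilon_t$, and $Q>0$. ∎

*Proof of Theorem 1.* By symmetry take $h\ge0$. If $h<1$, both wells are stable at $j=0$.

If $h\ge1$ and $h>h_2$, Lemma 1 supplies an orbit with $J<j_c$. For $j$ between this value and $j_c$, the point P is a local minimum of $W$, but $dW/dE<0$ on that orbit. Thus $W$ has a second minimum at higher energy.

Now let $1\le h\le h_2$. For $j\le0$, $Q>0$ in the interior of both branches, and P is the only minimum. For $j>0$, we follow the sign of $Q$ as the energy increases.

On the P branch $Q=S(J-j)$ changes sign at most once, from negative to positive, by Lemma 1. On the upper branch $f$ is strictly decreasing in $\varepsilon$, by Lemma 2(b). Starting from zero at $\varepsilon_t$, $Q$ therefore rises and then falls with $\varepsilon$, although either part may be absent. Hence $Q$ is positive throughout the interior if $Q(\varepsilon_s)\ge0$. Otherwise it changes sign at most once, from negative to positive, as the energy increases.

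By Eq. (11), the two values of $Q$ at the separatrix have the same sign. So $dW/dE$ changes sign at most once over the whole graph, from negative to positive, and $W$ has a single minimum. ∎

*Proof of Theorem 2.* Since $D\ge D_*$, Lemma 1 applies at all fields in $(-1,1)$. Take $0\le h<1$, put $n=1-h$, and define

$$F(h)=\frac12\int_0^{p^2}\frac{d\varepsilon}{J},\qquad F_-=F(-h).$$

For $j\ge0$, Eq. (3), Lemma 1 and the P–AP symmetry give

$$\Delta_P=\frac12\int_0^{p^2}\Big(1-\frac jJ\Big)_+d\varepsilon,\qquad \Delta_{AP}=\frac{n^2}2+jF_-,\tag{16}$$

where $(\cdot)_+$ is the positive part. As $j$ goes from $0$ to $J_s$, $\Delta_P$ falls strictly from $p^2/2$ to zero while $\Delta_{AP}$ rises. For $j<0$ we have $\Delta_P>p^2/2$ and $\Delta_{AP}<n^2/2$. So there is a unique $j_b\in[0,J_s)$, it depends continuously on $h$, and it maximizes the smaller barrier. By Lemma 2(c), the upper branches have no minimum for any $j\le J_s$.

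The bounds in Eq. (5) follow from Eq. (16), because $F_-\le n^2/(D+2n)$ and $0\le j_b<q\le D+2n$.

As $h\to1$, the AP well shrinks to a point. By Eq. (9), $J(\varepsilon,-h)=\iint\nabla^2E\,dA\big/\!\iint2x\,dA$ tends uniformly to $D/2$, so $F_-/n^2\to1/D$. Also $j_b\to D$. Otherwise, since $j_b<q\to D$, a subsequence would tend to some $j<D$. By Eq. (12) and continuity of the area integrals, $\Delta_P$ would then have a positive limit, contradicting $B\to0$. Thus $B/n^2\to\frac12+1$.

It remains to prove strict monotonicity, for which we need the field dependence of $J$. Increasing $h$ at fixed $\varepsilon$ moves a P orbit outward by $u\,dh/|\nabla E|$. At fixed $\mathbf m$ we have $\partial_h\nabla^2\Phi=2x$, and $S=\iint2x\,dA$. Differentiating the area integral for $Q$ at $j=J$ gives

$$\partial_hJ=1+\frac1S\oint u\,\nabla^2\Phi\,dt.\tag{17}$$

This stays bounded as $\varepsilon\to0$, since $u$ vanishes at the saddles, so we may differentiate Eq. (16) under the integral. We estimate Eq. (17) in two ways.

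First let $|h|<1$. On an orbit $\nabla^2\Phi$ is a decreasing function of $u$, so

$$\oint u\nabla^2\Phi\,dt\le\bar u\oint\nabla^2\Phi\,dt=-2\bar uSJ'.$$

Hence $\partial_hJ\le1-2pJ'$, and

$$\frac{dF}{dh}=\frac p{j_c}-\frac12\int_0^{p^2}\frac{\partial_hJ}{J^2}\,d\varepsilon\ge\frac p{J_s}-\frac F{j_c}.$$

Using $F\le p^2/(2j_c)$ and $J_s\le q\le2j_c$, we obtain

$$\varphi(h)\equiv\frac{d\ln F}{dh}\ge\frac1p-\frac2D>0.\tag{18}$$

Second let $0\le h<1$. At $j=J$, Eq. (9) becomes

$$\nabla^2\Phi=2(J+2h)(1-x)-3(p^2-\varepsilon)-2(J-j_c)\le2(J+2h)(1-x).$$

Since $1+x=u+n$,

$$u(1-x)=\frac{u(y^2+z^2)}{u+n}\le\frac{uy^2}{n}+z^2.$$

We know that $\oint uy^2dt=S/2$. Equation (7) and $u+Dx=k(u-u_0)$ give

$$|\nabla E|^2\ge z^2[D^2y^2+(u+Dx)^2]\ge Dk\rho^2z^2\ge(D^2q/k)\,z^2.$$

With $N\le qS$, this yields $\oint z^2dt\le kS/D^2\le S/12$. Therefore

$$\partial_hJ\le1+(J+2h)\Big(\frac1n+\frac16\Big).\tag{19}$$

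Now take $0<h<1$ and $j=j_b$. Let $\sigma=-\partial_h\Delta/\partial_j\Delta$ be the slope of a line of constant barrier. Differentiating $\Delta_P=\Delta_{AP}=B$ gives

$$\Big(\frac1{|\partial_j\Delta_P|}+\frac1{F_-}\Big)\frac{dB}{dh}=\sigma_P-\sigma_{AP},\qquad \sigma_{AP}=\frac n{F_-}+j\varphi(-h).$$

We show that $\sigma_{AP}>\sigma_P$ in each of two cases.

If $j\le j_c$, then $\Delta_P=p^2/2-jF$ and $\sigma_P=p/F-j\varphi(h)$. The balance condition gives $j=2h/(F+F_-)\ge h/F$. Integrating Eq. (18) from $-h$ to $h$ gives $n/F_-\ge(p/F)e^{-4h/D}$, so $p/F-n/F_-\le8h/(DF)$. Also $\varphi(h)+\varphi(-h)\ge2-4/D$. Thus

$$\sigma_{AP}-\sigma_P\ge\frac hF\Big(2-\frac{12}D\Big)>0.$$

If $j>j_c$, Eq. (16) shows that $\sigma_P$ is the average of $(j/J)\,\partial_hJ$, with weight $1/J$, over the orbits with $J>j$. Equations (19) and (18) then give

$$\sigma_P\le1+(j+2h)\Big(\frac1n+\frac16\Big),\qquad \sigma_{AP}\ge\frac{D+2n}n+j\Big(\frac1n-\frac2D\Big).$$

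Since $j<D+1$,

$$\sigma_{AP}-\sigma_P\ge\frac{D-2h}n+1-\frac{2j}D-\frac{j+2h}6\ge\frac{5D}6-\frac72-\frac2D>0.$$

Hence $dB/dh<0$. Evenness follows from the P–AP symmetry. ∎

In summary, a weakly damped in-plane macrospin is free of bistability at all currents precisely in the window $1\le|h|\le h_2$, which requires a hard-axis field of at least $6+2\sqrt{13}$ times the easy-axis field. For such magnets, thermal activation extends reversible P–AP switching down to a unique field $|h|=h_*$, and this fixes the dipolar coupling needed for reversibility at small $H$. We have not treated finite damping, an angle-dependent torque or nonuniform magnetization, all of which may shift these boundaries in metallic pillars. The hysteresis beyond $h_2$ is a zero-temperature result, and we have not estimated its barriers.

These conditions give a design rule for the zero-bias field sensor proposed in Ref. [3]. A two-level telegraph signal at $H=0$ calls for $h_*H_K<H_d<H_K$, and its activation barrier at balance decreases steadily across this range. For $H_K\le H_d\le h_2H_K$ the response remains reversible, but no current produces activated two-level noise.

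---

[1] J. A. Katine, F. J. Albert, R. A. Buhrman, E. B. Myers, and D. C. Ralph, Phys. Rev. Lett. **84**, 3149 (2000).

[2] E. B. Myers *et al.*, Phys. Rev. Lett. **89**, 196801 (2002).

[3] S. Urazhdin, H. Kurt, W. P. Pratt Jr., and J. Bass, Appl. Phys. Lett. **83**, 114 (2003).

[4] J. C. Slonczewski, J. Magn. Magn. Mater. **159**, L1 (1996).

[5] Z. Li and S. Zhang, Phys. Rev. B **69**, 134416 (2004).

[6] D. M. Apalkov and P. B. Visscher, Phys. Rev. B **72**, 180405(R) (2005).

[7] G. Bertotti, C. Serpico, I. D. Mayergoyz, A. Magni, M. d'Aquino, and R. Bonin, Phys. Rev. Lett. **94**, 127206 (2005).

[8] Ya. B. Bazaliy, arXiv:0706.0529.

[9] K. A. Newhall and E. Vanden-Eijnden, J. Appl. Phys. **113**, 184105 (2013); arXiv:1210.6253.

[10] T. Taniguchi, Y. Utsumi, M. Marthaler, D. S. Golubev, and H. Imamura, Phys. Rev. B **87**, 054406 (2013); T. Taniguchi, Y. Utsumi, and H. Imamura, Phys. Rev. B **88**, 214414 (2013).

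[11] D. Pinna, A. D. Kent, and D. L. Stein, Phys. Rev. B **88**, 104405 (2013); arXiv:1305.5945.

[12] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012), Ch. 8.

[13] A. Slavin and V. Tiberkevich, IEEE Trans. Magn. **45**, 1875 (2009).
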